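\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title[Average Non-vanishing of Poincar\'e Series]
{Short Proofs of the Average Non-vanishing of Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmichael and Kimmel proved that almost all Poincar\'e series of weight $k$
and index $m$ are non-zero in ranges reaching $m\approx k^3$ when the weight
varies, and $m\approx k^{5/2}$ when the index varies. We give short proofs of
both theorems, with the same uniformity in the level and the character. The
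first comes from a large sieve inequality for Bessel functions, which follows
in a few lines from their three-term recurrence and Hilbert's inequality. The
second comes from an exact summation formula and H\"older's inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $k\geq3$ and $m,q\geq1$, together with a Dirichlet character
$\chi$ modulo $q$ for which $\chi(-1)=(-1)^k$. Attached to these data is the
Poincar\'e series
\[
P_{k,m,q,\chi}(z)=
\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma_\infty\backslash\Gamma_0(q)}
\overline\chi(d)\,(cz+d)^{-k}e(m\gamma z),
\]
where $e(z)=e^{2\pi iz}$ and $\Gamma_\infty$ is the stabilizer of $i\infty$
in $\Gamma_0(q)$. It is a cusp form of weight $k$, level $q$ and character
$\chi$; the basic theory is in \cite[\S3]{Iw}.

Deciding whether this cusp form is zero is an old problem. For $q=1$ and
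$k=12$ it amounts to Lehmer's question \cite{Leh} on the vanishing of
$\tau(m)$. For $q=1$ and large even $k$, Rankin \cite{Ra} proved
non-vanishing for $m\leq k^{2-o(1)}$, and Mozzochi \cite{Mo} treated higher
levels. Kimmel \cite{Ki} sharpened these results, reaching
$m\leq(k-1)^2/(16\pi^2)$ in level one, and explicit versions were given by
Andersen, Donahey and Ellingford \cite{ADE}.

Larger indices become accessible if exceptions are allowed. Das and Ganguly
\cite{DG} obtained non-vanishing for a proportion of the weights or indices,
and Carmichael and Kimmel \cite{CK} obtained it for almost all of them. Our
purpose is to simplify the proofs of the two theorems of \cite{CK}.

Both theorems concern the Petersson norm of
\[
\widetilde P_{k,m,q,\chi}
=\left(\frac{(4\pi m)^{k-1}}{\Gamma(k-1)}\right)^{1/2}P_{k,m,q,\chi}.
\]
For $q\mid c$ and $m\in\ZZ$, write
\[
S_\chi(m,m;c)=\sum_{\substack{a\bmod c\\(a,c)=1}}
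\chi(a)e\left(\frac{m(a+\overline a)}c\right),
\qquad s_c(m)=\frac{S_\chi(m,m;c)}c.
\]
Petersson's formula \cite[Corollary 3.4]{Iw} gives
\begin{equation}\label{eq:petersson}
\begin{gathered}
\left|\|\widetilde P_{k,m,q,\chi}\|_2^2-1\right|=2\pi|\Delta_k(m)|,\\
\text{where}\quad
\Delta_k(m)=\sum_{c\geq1,\ q\mid c}s_c(m)J_{k-1}\left(\frac{4\pi m}c\right).
\end{gathered}
\end{equation}
Let $f(n)$ be the largest square dividing $n$, and let $g$ be the
multiplicative function with $g(p)=1$ and $g(p^a)=p^{\lceil a/2\rceil/2}$ for
$a\geq2$.

\begin{theorem}[Carmichael--Kimmel]\label{thm:weight}
Let $\chi$ be a character modulo $q$ with conductor $q'$ and with
$\chi(-1)=(-1)^\delta$. Let $K\geq1$ and $0<\epsilon\leq1/4$, and assume that
the positive integer $m$ satisfies
\[
m\leq K^{100},\qquad m\cdot(m,q)\leq K^{3-200\epsilon}q^2/g(q')^2 .
\]
Then all but $O_\epsilon(K^{1-\epsilon})$ of the $K/2+O(1)$ weights
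$k\equiv\delta\bmod2$ in $(K,2K)$ satisfy
\[
\left|\|\widetilde P_{k,m,q,\chi}\|_2^2-1\right|\leq K^{-\epsilon}.
\]
Hence $P_{k,m,q,\chi}\equiv0$ for at most $O_\epsilon(K^{1-\epsilon})$ of
these weights.
\end{theorem}

\begin{remark}
The proof in \cite[\S4]{CK} converts a smoothed sum over $k$ into oscillatory
integrals by Neumann's addition theorem, and analyzes these through nested
Taylor expansions of arbitrarily high order. We replace all of this by the
inequality
\begin{equation}\label{eq:sieve}
\sum_{n\geq N}\Big|\sum_{c\geq1}a_cJ_n(X/c)\Big|^2
\leq\Big(1+\frac{\pi X}{N^2}\Big)\sum_{c\geq1}|a_c|^2,
\end{equation}
whose proof involves no oscillatory integrals and no asymptotics. The point
is that the recurrence in $n$ satisfied by $J_n(X/c)$ has a coefficient which
is \emph{linear in $c$}. The off-diagonal terms therefore telescope, leaving
the kernel $1/(c-d)$ of Hilbert's inequality.
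\end{remark}

\begin{theorem}[Carmichael--Kimmel]\label{thm:index}
Let $k\geq3$, and let $\chi$ be a character modulo $q$ with
$\chi(-1)=(-1)^k$. Let $M\geq1$ and $0<\epsilon\leq1/4$, and assume that
\[
q\leq k^{100},\qquad M\leq k^{5/2-500\epsilon}q^2/f(q).
\]
Then all but $O_\epsilon(M^{1-\epsilon})$ of the $M+O(1)$ indices $m$ in
$(M,2M)$ satisfy
\[
\left|\|\widetilde P_{k,m,q,\chi}\|_2^2-1\right|\leq k^{-\epsilon}.
\]
Hence $P_{k,m,q,\chi}\equiv0$ for at most $O_\epsilon(M^{1-\epsilon})$ of
these indices.
\end{theorem}

\begin{remark}
Here the saving has the same source as in \cite[\S5]{CK}, namely Poisson
summation and the fourth moment of $J_{k-1}$. Two changes remove most of the
work. First, we use a weight with compactly supported Fourier transform. The
sum over $m$ is then exactly equal to a single integral, which H\"older's
inequality bounds at once, so there is no dual sum to truncate and no double
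integral to estimate. Second, we work with $c/f(c)^{1/2}$ in place of $f(c)$.
This function respects divisibility, and the sums over the moduli reduce to
the one-line estimate \eqref{eq:star}.
\end{remark}

As in \cite{CK}, each theorem is deduced from a mean square bound for
$\Delta_k(m)$. No result of \cite{CK} is used. Beyond \eqref{eq:petersson}
and textbook analysis, the only input is Weil's bound for Kloosterman sums of
prime modulus.

\section{Preliminaries}

\subsection{Notation}
The letter $\eta$ stands for an arbitrary positive number, on which implied
constants may depend. Any other dependence is shown by a subscript. We write
$(c,d)$ for the greatest common divisor, $\overline a$ for the inverse of $a$
to the relevant modulus, and $\omega(n)$ for the number of primes dividing
$n$. We often use the bound $A^{\omega(n)}\ll_A n^\eta$.

For a positive integer $c$, put
\[
c^*=\prod_{p^a\|c}p^{\lceil a/2\rceil}=\frac c{f(c)^{1/2}}.
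\]
Then $c^{1/2}\leq c^*\leq c$, and $\ell\mid c$ implies $\ell^*\mid c^*$. The
equation $c^*=n$ has $2^{\omega(n)}$ solutions $c$. Therefore
\begin{equation}\label{eq:star}
\sum_{c\leq C,\ \ell\mid c}\frac1{c^*}
\leq\sum_{n\leq C,\ \ell^*\mid n}\frac{2^{\omega(n)}}n
\ll\frac{C^\eta}{\ell^*}.
\end{equation}

\subsection{Bessel functions}
For $n\in\ZZ$ and $x\in\RR$, the real number $J_n(x)$ is given by
\begin{equation}\label{eq:integral}
J_n(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(x\sin\theta-n\theta)}\dd\theta.
\end{equation}
We recall from \cite[Chapters II and III]{Wa} that
$J_{-n}(x)=J_n(-x)=(-1)^nJ_n(x)$, that
\begin{equation}\label{eq:basic}
\sum_{n\in\ZZ}J_n(x)^2=1,\qquad
J_{n+1}(x)+J_{n-1}(x)=\frac{2n}xJ_n(x)\quad(x\neq0),
\end{equation}
and that $|J_n(x)|\leq(x/2)^n/n!\leq(ex/2n)^n$ for $n\geq1$ and $x\geq0$.

If $c>C\geq35m/(k-1)$, the last bound gives
$|J_{k-1}(4\pi m/c)|\leq2^{1-k}(C/c)^2$. Since $|s_c(m)|\leq1$, it follows
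that for every $C\geq35m/(k-1)$,
\begin{equation}\label{eq:truncate}
\Delta_k(m)=\sum_{c\leq C,\ q\mid c}s_c(m)J_{k-1}\left(\frac{4\pi m}c\right)
+O\left(2^{-k}(1+C)\right).
\end{equation}

The next lemma is needed only for Theorem \ref{thm:index}. The pointwise
bound behind it is well known (Krasikov \cite{Kr} has a sharp form), and we
include a quick proof.

\begin{lemma}[Fourth moment]\label{lem:fourth}
For integers $n\geq2$ we have $\int_\RR J_n(x)^4\dd x\ll(\log n)/n$.
\end{lemma}

\begin{proof}
Since $\int_0^\infty\min(1,|x^2-n^2|^{-1})\dd x\ll(\log n)/n$ and
$|J_n|\leq1$, it is enough to show that $J_n(x)\ll1/\lambda$ whenever $x>0$
and $\lambda=|x^2-n^2|^{1/4}\geq1$. The phase
$\phi(\theta)=x\sin\theta-n\theta$ satisfies
\[
(\phi'')^2-(\phi')^2-2\phi'\phi'''=x^2-n^2,
\]
so at every point $|\phi^{(j)}|\geq\lambda^j/2$ for some $j\in\{1,2,3\}$.
Hence $[-\pi,\pi]$ splits into $O(1)$ intervals, on each of which $\phi'$ is
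monotonic and one of these three inequalities holds throughout. By van der
Corput's lemma \cite[Chapter VIII, \S1.2]{St}, the integral of $e^{i\phi}$
over such an interval is $O(1/\lambda)$. Now use \eqref{eq:integral}.
\end{proof}

\subsection{Kloosterman sums}
We begin by counting the roots of a congruence.

\begin{lemma}\label{lem:roots}
Fix a sign and an integer $b$. The units $a$ modulo $c$ with
$a\pm\overline a\equiv b\bmod c$ lie in at most $2^{\omega(c)}$ classes
modulo $c^*$.
\end{lemma}

\begin{proof}
If $a_0$ is one solution, then every solution satisfies
\begin{equation}\label{eq:factor}
(a-a_0)(a\mp\overline{a_0})\equiv0\bmod c.
\end{equation}
For each $p^r\|c$, one of the two factors is divisible by
$p^{\lceil r/2\rceil}$.
\end{proof}

Collecting the terms of $s_c(m)$ according to the value of $a+\overline a$,
we obtain
\begin{equation}\label{eq:fourier}
s_c(m)=\sum_{b\bmod c}\widehat s_c(b)\,e\left(\frac{bm}c\right),
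\qquad|\widehat s_c(b)|\leq\frac{2^{\omega(c)}}{c^*}.
\end{equation}
This is all that Theorem \ref{thm:index} requires. The remaining two lemmas
supply the dependence on $q$ and $\chi$ in Theorem \ref{thm:weight}. The
first is essentially a special case of bounds in \cite[\S9]{KL} and
\cite[\S2]{CK}. We prove it directly, by the method of Sali\'e.

\begin{lemma}\label{lem:local}
Let $p$ be a prime not dividing $n$, let $r\geq1$, and let $\psi$ be a
character modulo $p^r$ of conductor $p^\gamma$. Then
$|S_\psi(n,n;p^r)|\leq6p^{r/2}g(p^\gamma)$.
\end{lemma}

\begin{proof}
Call the sum $S$. For $r=1$ we quote the bound $|S|\leq2p^{1/2}$ of Weil and
Chowla \cite[Proposition 9.4]{KL}. Let $r\geq2$ and $j=\lfloor r/2\rfloor$.
The map $t\mapsto\psi(1+p^{r-j}t)$ is an additive character modulo $p^j$, say
$e(\beta t/p^j)$. Replace $a$ by $a(1+p^{r-j}t)$ in $S$ and average over $t$.
This leaves just the terms with
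\[
n(a-\overline a)+\beta\equiv0\bmod p^j.
\]
We may assume that there is such a term $a_0$. By \eqref{eq:factor}, each of
them has $p^j\mid(a-a_0)(a+\overline{a_0})$, where the two factors differ by
$a_0+\overline{a_0}$.

If $\gamma=r$, Lemma \ref{lem:roots} gives
$|S|\leq2p^{r-j/2}=2p^{r/2}g(p^r)$.

If $p=2$, then $a_0+\overline{a_0}\equiv2\bmod4$, so one factor is divisible
by $2^{j-1}$. Thus $|S|\leq4\cdot2^{r-j}\leq6\cdot2^{r/2}$.

If $p$ is odd and $\gamma<r$, then $p\mid\beta$, so
$a_0+\overline{a_0}\equiv2a_0\not\equiv0\bmod p$. One factor is then
divisible by $p^j$, and $|S|\leq2p^{r-j}$. This suffices if $r$ is even, and
also if $\gamma\geq2$, as then $g(p^\gamma)\geq p^{1/2}$. Otherwise $r=2j+1$,
$\gamma\leq1$, and we may take $\beta=0$. The surviving terms are
$a=\pm(1+p^jt)$ with $t\bmod p^{j+1}$, for which $\psi(a)=\psi(\pm1)$ and
$a+\overline a\equiv\pm(2+p^{2j}t^2)\bmod p^r$. Each sign contributes $p^j$
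copies of a quadratic Gauss sum modulo $p$, so $|S|\leq2p^{j+1/2}=2p^{r/2}$.
\end{proof}

\begin{lemma}\label{lem:meansquare}
Let $\chi$ be a character modulo $q$ of conductor $q'$. For $m,C\geq1$,
\[
\sum_{c\leq C,\ q\mid c}|s_c(m)|^2\ll(Cm)^\eta B,
\qquad\text{where}\quad
B=\min\left(1,\frac{(m,q)g(q')^2}q\right).
\]
\end{lemma}

\begin{proof}
We may assume $q\leq C$. By the Chinese Remainder Theorem, $s_c(m)$ is the
product over $p^\ell\|c$ of the factors $p^{-\ell}S_\psi(um,um;p^\ell)$. Here
$u$ is a unit depending on $p$, and $\psi$ is the $p$-component of $\chi$, of
conductor $p^\gamma\|q'$. Put $p^r=p^\ell/(m,p^\ell)$. We claim that the
factor at $p$ has absolute value at most
\[
\min\left(1,\,6p^{-r/2}g(p^\gamma)\right).
\]
This is trivial if $r=0$. If $r\geq1$, the exponential in the sum depends
only on $a\bmod p^r$. So the factor vanishes when $\gamma>r$, and otherwise
equals $p^{-r}S_\psi(n,n;p^r)$ with $p\nmid n$, to which Lemma
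\ref{lem:local} applies.

Write $c=c_1c_2$, where $(c_2,mq)=1$ and every prime factor of $c_1$ divides
$mq$. Since $q\mid c_1$, we have $(m,c_1)/c_1\leq(m,q)/q$, and the claim
gives
\[
|s_c(m)|^2\leq36^{\omega(c)}B/c_2.
\]
The number of possible $c_1\leq C$ is at most
$C^\eta\prod_{p\mid mq}(1-p^{-\eta})^{-1}\ll(Cmq)^\eta$. Summing over $c_1$
and $c_2$, and rescaling $\eta$, proves the lemma.
\end{proof}

\section{Reduction to Mean Square Bounds}

We now formulate the two estimates to be proved in Sections \ref{sec:weight}
and \ref{sec:index}, and derive the theorems from them by Chebyshev's
inequality.

\begin{proposition}\label{prop:weight}
Let $\chi$ be a character modulo $q$ with conductor $q'$ and with
$\chi(-1)=(-1)^\delta$. For $m\geq1$ and $K\geq2$,
\[
\sum_{\substack{k>K\\k\equiv\delta\bmod2}}|\Delta_k(m)|^2
\ll m^\eta\left(1+\frac{m\cdot(m,q)g(q')^2}{K^2q^2}\right)+m^24^{-K}.
\]
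\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:weight}, assuming Proposition
\ref{prop:weight}]
We may suppose $K\geq2$. Take $\eta=\epsilon/100$, so that
$m^\eta\leq K^\epsilon$. By \eqref{eq:petersson}, an exceptional weight has
$2\pi|\Delta_k(m)|>K^{-\epsilon}$. The number of such weights is therefore
\[
\ll_\epsilon K^{3\epsilon}\left(1+K^{1-200\epsilon}\right)
+K^{200+2\epsilon}4^{-K}\ll K^{1-\epsilon}.\qedhere
\]
\end{proof}

\begin{remark}
The summand $1$ in Proposition \ref{prop:weight} comes from the diagonal. It
is absent from the corresponding statement in \cite[\S3]{CK}, whose proof
bounds the number of shifts $0\leq h\leq H=m/(K^{2-\epsilon}q)$ by $O(H)$ and
so misses $h=0$ when $H$ is small. As we have just seen, the extra term does
no harm to the theorem.
\end{remark}

\begin{proposition}\label{prop:index}
Let $k\geq3$, and let $\chi$ be a character modulo $q$ with
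$\chi(-1)=(-1)^k$. For $M\geq1$,
\[
\frac1M\sum_{M<m<2M}|\Delta_k(m)|^2
\ll M^\eta\left(\frac M{k^{5/2}(q^*)^2}+\frac{M^{1/2}}{k^{3/2}q^*}\right)
+M^24^{-k}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:index}, assuming Proposition
\ref{prop:index}]
The hypotheses give $M\leq k^{5/2-500\epsilon}(q^*)^2\leq k^{203}$. Take
$\eta=\epsilon/203$, so that $M^\eta\leq k^\epsilon$. By
\eqref{eq:petersson}, the proportion of exceptional indices is
\[
\ll_\epsilon k^{3\epsilon}\left(k^{-500\epsilon}+k^{-1/4-250\epsilon}\right)
+k^{406+2\epsilon}4^{-k}\ll k^{-247\epsilon}\leq M^{-\epsilon}.\qedhere
\]
\end{proof}

\section{Varying the Weight: Proof of
\texorpdfstring{Theorem \ref{thm:weight}}{Theorem 1.1}}\label{sec:weight}

The coefficients $s_c(m)$ do not depend on $k$, so we may treat them as an
arbitrary sequence and prove \eqref{eq:sieve}. The argument combines two
classical devices. One is the telescoping behind the Christoffel--Darboux
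formula \cite[\S3.2]{Sz}, which is also familiar for Bessel functions. The
other is the use of Hilbert's inequality to prove mean value theorems, as in
Montgomery and Vaughan \cite{MV}. We need that inequality in the form
\begin{equation}\label{eq:hilbert}
\Big|\sum_{c\neq d}\frac{x_c\overline{y_d}}{c-d}\Big|
\leq\pi\Big(\sum_c|x_c|^2\Big)^{1/2}\Big(\sum_d|y_d|^2\Big)^{1/2},
\end{equation}
for finitely supported complex sequences indexed by integers
\cite[\S8.12]{HLP}.

\begin{lemma}[Large sieve for Bessel functions]\label{lem:sieve}
Let $X,N>0$, and let $(a_c)_{c\geq1}$ be a finitely supported complex
sequence. Then
\[
\sum_{n\geq N}\Big|\sum_ca_cJ_n(X/c)\Big|^2
\leq\Big(1+\frac{\pi X}{N^2}\Big)\sum_c|a_c|^2.
\]
\end{lemma}

\begin{proof}
Put $u_n(c)=J_n(X/c)$ and $E_n=\sum_c|a_c|^2u_n(c)^2$. By \eqref{eq:basic},
\[
\sum_{n\in\ZZ}E_n=\sum_c|a_c|^2,\qquad
u_{n+1}(c)+u_{n-1}(c)=\frac{2nc}Xu_n(c).
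\]
Setting $W_n(c,d)=u_{n+1}(c)u_n(d)-u_n(c)u_{n+1}(d)$, we get from the
recurrence
\begin{equation}\label{eq:telescope}
W_n(c,d)-W_{n-1}(c,d)=\frac{2(c-d)}X\,n\,u_n(c)u_n(d).
\end{equation}

Let $v(t)=t/(t^2+N^2)$. Then $|v'(t)|\leq N^{-2}$ and $0\leq tv(t)\leq1$ for
all real $t$, while $tv(t)\geq1/2$ for $|t|\geq N$. As $u_{-n}=(-1)^nu_n$,
the sum in the lemma is at most
\[
\sum_{n\in\ZZ}nv(n)\Big|\sum_ca_cu_n(c)\Big|^2.
\]
Expand the square. The diagonal terms contribute at most $\sum_nE_n$. By
\eqref{eq:telescope} and summation by parts, the other terms contribute
\[
\frac X2\sum_{n\in\ZZ}\big(v(n)-v(n+1)\big)
\sum_{c\neq d}\frac{a_c\overline{a_d}\,W_n(c,d)}{c-d};
\]
all the series converge absolutely, by \eqref{eq:basic}. Applying
\eqref{eq:hilbert} to each of the two terms of $W_n$ bounds the inner sum by
$2\pi(E_nE_{n+1})^{1/2}\leq\pi(E_n+E_{n+1})$. Hence the off-diagonal
contribution is at most $\pi XN^{-2}\sum_nE_n$.
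\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Use \eqref{eq:truncate} with $C=18m$ for every $k>K$. The squares of the
error terms sum to $O(m^24^{-K})$. To the main terms apply Lemma
\ref{lem:sieve} with $n=k-1$, $N=K/2$, $X=4\pi m/q$, and $a_c=s_{qc}(m)$ for
$qc\leq C$. By Lemma \ref{lem:meansquare} they contribute
\[
\ll\Big(1+\frac m{qK^2}\Big)m^\eta B
\leq m^\eta\Big(1+\frac m{qK^2}\cdot\frac{(m,q)g(q')^2}q\Big).\qedhere
\]
\end{proof}

\section{Varying the Index: Proof of
\texorpdfstring{Theorem \ref{thm:index}}{Theorem 1.2}}\label{sec:index}

Let $k,q,\chi$ and $M$ be as in Proposition \ref{prop:index}, and put
\[
C=\frac{70M}{k-1},\qquad w(t)=\left(\frac{\sin(t/M)}{t/M}\right)^2.
\]
The weight $w$ is non-negative, exceeds $1/5$ on $[M,2M]$, and has Fourier
transform supported in $|\xi|\leq1/(\pi M)$. From \eqref{eq:truncate} we
obtain
\begin{equation}\label{eq:expand}
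\frac1M\sum_{M<m<2M}|\Delta_k(m)|^2
\ll\frac1M\sum_{\substack{c,d\leq C\\q\mid c,\ q\mid d}}|T_{c,d}|+M^24^{-k},
\end{equation}
where
\[
T_{c,d}=\sum_{m\in\ZZ}s_c(m)\overline{s_d(m)}\,w(m)
J_{k-1}\left(\frac{4\pi m}c\right)J_{k-1}\left(\frac{4\pi m}d\right).
\]
The last three factors contain only low frequencies, so only the low
frequencies of $s_c\overline{s_d}$ contribute to $T_{c,d}$. This leads to the
following bound.

\begin{lemma}\label{lem:pair}
If $c,d\leq C$ are positive multiples of $q$, then
\[
T_{c,d}\ll\frac{M^\eta}{k^{1/2}}\cdot
\frac{C^2+CM^{1/2}(c,d)^{1/2}}{c^*d^*}.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $c\leq d$. Note that $1\leq C\leq35M$, and in
particular $k\ll M$. Let $L=cd/(c,d)$. As $b$ and $b'$ run modulo $c$ and
$d$, the difference $b/c-b'/d$ takes each value $h/L\bmod1$ exactly $(c,d)$
times. So \eqref{eq:fourier} gives
\[
s_c(m)\overline{s_d(m)}=\sum_{h\bmod L}\alpha(h)\,e\left(\frac{hm}L\right),
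\qquad\alpha(h)\ll A:=\frac{M^\eta(c,d)}{c^*d^*}.
\]
We regard $\alpha$ as a function on $\ZZ$ of period $L$.

Let $G(t)=w(t)J_{k-1}(4\pi t/c)J_{k-1}(4\pi t/d)$. By \eqref{eq:integral},
$J_{k-1}(4\pi t/c)$ is a superposition of the exponentials $e(\xi t)$ with
$|\xi|\leq2/c$. Hence the Fourier transform of $G$ is supported in
\[
|\xi|\leq\frac1{\pi M}+\frac2c+\frac2d\leq\frac{16}c.
\]
As $G$ is continuous and $|G(t)|\leq M^2/t^2$, Poisson summation applies to
each $G(t)e(ht/L)$, and yields the identity
\begin{equation}\label{eq:exact}
T_{c,d}=\int_\RR G(t)\Phi(t)\dd t,\qquad
\Phi(t)=\sum_{|h|\leq16L/c}\alpha(h)\,e\left(\frac{ht}L\right).
\end{equation}

The polynomial $\Phi$ has period $L$ and $O(L/c)$ terms. Since
$w(t)\leq\min(1,M^2/t^2)$, we have $\sum_{j\in\ZZ}w(t+jL)^2\ll1+M/L$ for all
$t$. Parseval's identity now gives
\[
\int_\RR|w\Phi|^2\ll\Big(1+\frac ML\Big)\int_0^L|\Phi|^2
\ll(L+M)\frac LcA^2.
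\]
Apply H\"older's inequality to \eqref{eq:exact}, with exponent $2$ for
$w\Phi$ and exponent $4$ for each Bessel function. By Lemma \ref{lem:fourth},
\begin{align*}
T_{c,d}&\ll A\left(\frac{L(L+M)}c\right)^{1/2}(cd)^{1/4}
\left(\frac{\log k}k\right)^{1/2}\\
&\ll\frac{M^{2\eta}}{k^{1/2}}\cdot
\frac{c^{3/4}d^{5/4}+c^{1/4}d^{3/4}M^{1/2}(c,d)^{1/2}}{c^*d^*}.
\end{align*}
It remains to use $c,d\leq C$ and to rescale $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:index}]
Let $c$, $d$ and $\ell$ run over the positive multiples of $q$ up to $C$. By
\eqref{eq:star} we have $\sum_{c,d}1/(c^*d^*)\ll M^{2\eta}/(q^*)^2$. Grouping
by $\ell=(c,d)$, and using \eqref{eq:star} twice together with
$\ell^{1/2}\leq\ell^*$, we also have
\[
\sum_{c,d}\frac{(c,d)^{1/2}}{c^*d^*}
\leq\sum_\ell\ell^{1/2}\Big(\sum_{c:\ \ell\mid c}\frac1{c^*}\Big)^2
\ll M^{2\eta}\sum_\ell\frac1{\ell^*}\ll\frac{M^{3\eta}}{q^*}.
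\]
Lemma \ref{lem:pair} therefore gives
\[
\frac1M\sum_{c,d}|T_{c,d}|\ll\frac{M^{4\eta}}{k^{1/2}}
\left(\frac{C^2}{M(q^*)^2}+\frac C{M^{1/2}q^*}\right).
\]
Since $C\ll M/k$, the proposition follows from \eqref{eq:expand} on rescaling
$\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADE}
N. Andersen, E. Donahey and D. Ellingford,
\emph{Explicit nonvanishing of Poincar\'e series},
arXiv:2612.25054 (2026).

\bibitem{CK}
N. Carmichael and N. Kimmel,
\emph{Non-vanishing of Poincar\'e series on average},
arXiv:2508.17242, version dated December 28, 2025.

\bibitem{DG}
S. Das and S. Ganguly,
\emph{Nonvanishing of Poincar\'e series on average},
Int. J. Number Theory \textbf{9} (2013), 1--8.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Iw}
H. Iwaniec,
\emph{Topics in classical automorphic forms},
Graduate Studies in Mathematics 17, American Mathematical Society, 1997.

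\bibitem{Ki}
N. Kimmel,
\emph{Vanishing of Poincar\'e series for congruence subgroups},
Hardy--Ramanujan J. \textbf{47} (2024), 35--43.

\bibitem{KL}
A. Knightly and C. Li,
\emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms},
Mem. Amer. Math. Soc. \textbf{224} (2013), no.~1055.

\bibitem{Kr}
I. Krasikov,
\emph{Approximations for the Bessel and Airy functions with an explicit error
term}, LMS J. Comput. Math. \textbf{17} (2014), 209--225.

\bibitem{Leh}
D. H. Lehmer,
\emph{The vanishing of Ramanujan's function $\tau(n)$},
Duke Math. J. \textbf{14} (1947), 429--433.

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan,
\emph{Hilbert's inequality},
J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Mo}
C. J. Mozzochi,
\emph{On the non-vanishing of Poincar\'e series},
Proc. Edinburgh Math. Soc. \textbf{32} (1989), 131--137.

\bibitem{Ra}
R. A. Rankin,
\emph{The vanishing of Poincar\'e series},
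Proc. Edinburgh Math. Soc. \textbf{23} (1980), 151--161.

\bibitem{St}
E. M. Stein,
\emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Sz}
G. Szeg\H{o},
\emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Wa}
G. N. Watson,
\emph{A treatise on the theory of Bessel functions}, 2nd ed.,
Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
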